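\documentclass[reqno]{amsart}
\usepackage{amsmath}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\PP}{\mathbf{P}}
\newcommand{\EE}{\mathbf{E}}

\begin{document}
\title[Extinction of a critical BPRE at a given moment]{Extinction of a critical branching process in random environment at a given moment: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $T$ be the extinction moment of a critical branching process in random environment with geometric offspring laws, and let the associated random walk be attracted to a stable law of index $\alpha<2$. We give a short proof of the theorem of Vatutin and Wachtel on the asymptotics of $\PP(T=n)$. We show that this sequence cannot fall appreciably within $o(n)$ steps, so that the known asymptotics of $\PP(T>n)$ may be differentiated. The same argument gives the local asymptotics of the first descending ladder epoch, which was an input to the original proof. The limit theorems describing sudden extinction follow as well.
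\end{abstract}

\maketitle

\section{Introduction and main results}

Let $f_0,f_1,\ldots$ be independent identically distributed random probability generating functions, called the environment. They define a branching process $Z$ with $Z_0=1$: given the environment and $Z_0,\ldots,Z_n$, the size $Z_{n+1}$ of the next generation has generating function $f_n(s)^{Z_n}$. The associated random walk $S$ starts at $S_0=0$ and has increments $X_n:=\log f_{n-1}'(1)$, which are copies of a random variable $X$. Put
\[
T:=\min\{n\geq1:Z_n=0\},\qquad T^-:=\min\{n\geq1:S_n<0\}.
\]
Throughout the paper we impose the following assumption.

\smallskip
\textbf{Condition} $A$: for some $c_n>0$ the law of $S_n/c_n$ converges to the stable law with characteristic function
\[
\exp\Big\{-c|t|^{\alpha}\Big(1-i\beta\frac{t}{|t|}\tan\frac{\pi\alpha}{2}\Big)\Big\},\qquad c>0,
\]
where $0<\alpha<2$, $|\beta|<1$, and $\beta=0$ if $\alpha=1$.
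\smallskip

Then $\PP(S_n>0)\to\rho\in(0,1)$, so the process is critical. By \cite{Zol57}, $\rho=1/2$ if $\alpha=1$, and otherwise
\begin{equation}\label{rho}
\rho=\frac12+\frac1{\pi\alpha}\arctan\Big(\beta\tan\frac{\pi\alpha}2\Big).
\end{equation}
Write $f_0(s)=\sum_kf_{0k}s^k$ and $\zeta(b):=e^{-2X_1}\sum_{k\geq b}k^2f_{0k}$. Afanasyev, Geiger, Kersting and Vatutin \cite[Theorem 1.1 and Corollary 1.2]{AGKV05} proved that if
\begin{equation}\label{moment}
\EE\big(\log^+\zeta(b)\big)^{\alpha+\delta}<\infty\quad\text{for some }b\geq0,\ \delta>0,
\end{equation}
then there are a constant $\theta\in(0,\infty)$ and a slowly varying function $l$ such that
\begin{equation}\label{tails}
\PP(T>n)\sim\theta\,\PP(T^->n)=\theta\,\frac{l(n)}{n^{1-\rho}}.
\end{equation}
Geometric offspring laws satisfy \eqref{moment}, since $\zeta(2)\leq4$ for them.

A local statement does not follow from a tail statement of this kind. For the simple random walk, for example, $\PP(T^->n)$ varies regularly while $\PP(T^-=n)$ vanishes for even $n$. When $X$ has finite variance, $\PP(T=n)$ was studied in \cite{VD97} and \cite{BDKV10}. Under Condition $A$ the answer is the following theorem of Vatutin and Wachtel \cite[Theorem 1]{VW10}. The aim of this note is to prove it more simply.

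\begin{theorem}\label{T1}
Let Condition $A$ hold and let
\begin{equation}\label{geom}
f_{n-1}(s)=\frac{e^{-X_n}}{1+e^{-X_n}-s},\qquad n\geq1.
\end{equation}
Then, with $\theta$ and $l$ from \eqref{tails},
\[
\PP(T=n)\sim\theta\,\PP(T^-=n)\sim\theta(1-\rho)\frac{l(n)}{n^{2-\rho}}\qquad\text{as }n\to\infty.
\]
\end{theorem}

The proof in \cite{VW10}, the only one we know of, evaluates $\PP(T=n)$ by decomposing the walk at its minimum. It needs the local asymptotics of $T^-$ from \cite{VW09}, convergence to the stable meander, a local limit lemma for the walk conditioned to stay nonnegative, and coefficient estimates for Wiener--Hopf factors.

We avoid evaluating $\PP(T=n)$ directly. Instead we check that it is almost nondecreasing on time intervals of length $o(n)$. This is a Tauberian condition of Schmidt's classical type (see \cite[\S1.7]{BGT}), and it allows us to differentiate \eqref{tails}. The condition holds because extinction from a low level is negligible, while from a high level the chance of dying in one step hardly changes in $o(n)$ generations. Besides \eqref{tails}, which defines $\theta$ and $l$, we use only the textbook facts listed in Section~\ref{S2}. The times $T$ and $T^-$ are treated together, so the local asymptotics of $T^-$ is proved here rather than quoted.

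Some ingredients are borrowed. Conditioning on the last step, as in \eqref{hazard} below, and discarding the low levels is also the starting point in \cite{VW09}, \cite{Don12} and \cite[Section 4]{VW10}; the estimate \eqref{psi} comes from the last of these. Lemma~\ref{L2} adapts a familiar splitting of a path into three blocks (see, e.g., the appendix of \cite{AS10}) to paths weighted by their survival probability. Sharp asymptotics for related small deviation probabilities can be found in \cite{VW09} and \cite{VD22}. We need only a crude upper bound.

For completeness we also recover Theorems 3 and 5 of \cite{VW10}, which show that the population is exponentially large just before it dies. Let $\Lambda=(\Lambda_t,\,0\leq t\leq1)$ be the meander of the stable process which is the limit of $S_{[nt]}/c_n$. Let $\tilde\Lambda$ be the process whose law has density $\Lambda_1^{-\alpha}/\EE\Lambda_1^{-\alpha}$ with respect to that of $\Lambda$.

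\begin{theorem}\label{T2}
Under Condition $A$ and \eqref{moment}, for every $x>0$,
\begin{equation}\label{large}
\frac{\PP(Z_{n-1}>e^{xc_n},\,T=n)}{\PP(T^-=n)}\to\theta\,\PP(\tilde\Lambda_1>x).
\end{equation}
In the case \eqref{geom}, the law of $(c_n^{-1}\log Z_{[(n-1)t]},\,0\leq t\leq1)$ given $T=n$ converges weakly to that of $\tilde\Lambda$ in the Skorokhod space $D[0,1]$.
\end{theorem}

It is conjectured in \cite{VW10} that \eqref{geom} can be replaced by \eqref{moment} in Theorem~\ref{T1}. We do not settle this conjecture.

\section{Auxiliary results for random walks}\label{S2}

The letter $C$ stands for positive constants which may change from line to line. Put $M_n:=\max_{0\leq k\leq n}S_k$. We use the following standard facts, the first three of which rely on Condition $A$.
\begin{itemize}
\item[(a)] The sequence $c_n$ varies regularly with index $1/\alpha$, the tail $\PP(X<-x)$ varies regularly with index $-\alpha$, and $n\PP(X<-c_n)\to\kappa\in(0,\infty)$; see \cite[Ch.~XVII, \S5]{Fel}.
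\item[(b)] $\sup_y\PP(y\leq S_n\leq y+1)\leq C/c_n$, by the local limit theorems of Gnedenko and Stone \cite[\S8.4]{BGT}.
\item[(c)] The sequence $u_n:=\PP(M_n\leq0)$ varies regularly with index $-\rho$; see \cite[Theorem 8.9.12]{BGT}.
\item[(d)] Harris' inequality: two events which are both decreasing in the independent variables $X_1,\ldots,X_k$ are nonnegatively correlated; see \cite{EPW67}.
\end{itemize}
We also use Potter's bounds for regularly varying functions \cite[Theorem 1.5.6]{BGT}.

Observe that $\alpha<1+\alpha\rho$. This is obvious for $\alpha\leq1$. For $1<\alpha<2$ the arctangent in \eqref{rho} exceeds $\pi\alpha/2-\pi$, because $\beta<1$, and so $\rho>1-1/\alpha$. We may therefore fix a number $\gamma$ with
\[
\max(\alpha,1)<\gamma<1+\alpha\rho.
\]

\begin{lemma}\label{L1}
For all $m\geq1$ and $x\geq0$,
\[
\PP(M_m\leq x)\leq C\Big(\frac{1+x}{c_m}\Big)^{\gamma-1}.
\]
\end{lemma}

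\begin{proof}
The probabilities $\PP(S_k\leq-c_k)$ are positive and have a positive limit. Hence (d) gives $\PP(M_k\leq0,\,S_k\leq-c_k)\geq u_k/C$. If this event occurs and the walk rises by at most $c_k$ during the next $m$ steps, then $M_{k+m}\leq0$. Thus $u_m\geq u_{k+m}\geq u_k\PP(M_m\leq c_k)/C$. The sequence $u_kc_k^{\gamma-1}$ varies regularly with negative index, so
\[
\PP(M_m\leq c_k)\leq Cu_m/u_k\leq C(c_k/c_m)^{\gamma-1},\qquad 1\leq k\leq m.
\]
For $x\leq c_m$ take the least $k$ with $c_k\geq x$; then $k\leq m$ and $c_k\leq C(1+x)$. For $x>c_m$ the claim is trivial.
\end{proof}

\begin{lemma}\label{L2}
For $n\geq0$ let $H_n$ be a function of $X_1,\ldots,X_n$, and assume that $0\leq H_{n+1}\leq H_n\leq e^{S_n}$. Put $R_n:=S_n-\log H_n\in[0,\infty]$. Then, for $n\geq3$, $m:=[n/3]$ and $x\geq0$,
\[
\EE[H_n;\,R_n\leq x]\leq C\,\EE[H_m]\Big(\frac{1+x}{c_n}\Big)^{\gamma}.
\]
\end{lemma}

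\begin{proof}
Suppose that $R_n\leq x$. Then $e^{S_n-x}\leq H_n\leq H_j\leq e^{S_j}$ for all $j\leq n$. In particular $U:=S_n-\log H_m\leq x$, and the event
\[
B:=\{S_n-S_j\leq x\text{ for }n-m\leq j\leq n\}
\]
occurs. Moreover, $H_n\leq\min(H_m,e^{S_n})=H_m\min(1,e^U)$. Therefore
\[
H_n1\{R_n\leq x\}\leq H_m\,g(U)\,1_B,\qquad\text{where }g(u):=\min(1,e^u)1\{u\leq x\}.
\]
Condition on the first $m$ and the last $m$ of the increments $X_1,\ldots,X_n$. This fixes $H_m$ and $1_B$, and $U$ becomes a constant plus the sum of the remaining $n-2m\geq n/3$ increments. By (b), the conditional expectation of $g(U)$ is at most
\[
\frac C{c_n}\sum_{i\in\mathbb Z}\,\sup_{[i,i+1]}g\leq\frac{C(1+x)}{c_n}.
\]
Finally, $B$ is independent of $H_m$, and $\PP(B)=\PP(M_m\leq x)$ by time reversal. Now apply Lemma~\ref{L1} and the bound $c_n\leq Cc_m$.
\end{proof}

\section{Proof of Theorem \ref{T1}}

We consider two cases at once:
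\begin{align*}
\text{(i)}\quad&\tau:=T^-,&&Y_n:=S_n,&&\psi(y):=\PP(X<-y);\\
\text{(ii)}\quad&\tau:=T,&&Y_n:=\log Z_n,&&\psi(y):=\EE\big[(1+e^X)^{-e^y}\big].
\end{align*}
In both cases $Y_n\geq0$ on $\{\tau>n\}$, and $Q_n:=\PP(\tau>n)$ varies regularly with index $\rho-1$ by \eqref{tails}. Since $f_n(0)=(1+e^{X_{n+1}})^{-1}$, the Markov property gives
\begin{equation}\label{hazard}
p_n:=Q_n-Q_{n+1}=\PP(\tau=n+1)=\EE[\psi(Y_n);\,\tau>n].
\end{equation}
By \eqref{tails}, the theorem will follow once we show that, in both cases,
\begin{equation}\label{goal}
p_n\sim(1-\rho)\,Q_n/n.
\end{equation}

The function $\psi$ is positive and nonincreasing on $[0,\infty)$, and
\begin{equation}\label{psi}
\psi(y)\sim\PP(X<-y)\qquad\text{as }y\to\infty.
\end{equation}
Indeed, in case (ii) the inequalities $1-zw\leq(1+w)^{-z}\leq(1+zw)^{-1}$ with $z=e^y\geq1$ and $w=e^X$ yield
\[
(1-e^{-\sqrt y})\,\PP(X<-y-\sqrt y)\leq\psi(y)\leq\PP(X<-y+\sqrt y)+e^{-\sqrt y}.
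\]

We first show that low levels contribute little to \eqref{hazard}. Put $\sigma:=(\gamma-\alpha)/2>0$.

\begin{lemma}\label{L3}
For all $n\geq3$ and $0<\varepsilon\leq1$,
\[
\EE[\psi(Y_n);\,\tau>n,\,Y_n\leq\varepsilon c_n]\leq C(\varepsilon+1/c_n)^{\sigma}\,Q_n/n.
\]
\end{lemma}

\begin{proof}
We claim that
\begin{equation}\label{small}
\PP(Y_n\leq x\,|\,\tau>n)\leq C\Big(\frac{1+x}{c_n}\Big)^{\gamma},\qquad x\geq0.
\end{equation}
Let $H_n$ be the conditional probability of $\{\tau>n\}$ given the environment. It satisfies the assumptions of Lemma~\ref{L2} (in case (ii), $H_n\leq e^{S_n}$ by Markov's inequality), and $\EE H_{[n/3]}=Q_{[n/3]}\leq CQ_n$. In case (i) we have $H_n=1\{\tau>n\}$ and $R_n=Y_n$ on $\{\tau>n\}$, so \eqref{small} is the conclusion of that lemma.

In case (ii) the composition $f_0\circ\cdots\circ f_{n-1}$ is fractional-linear. Hence, given the environment and $Z_n>0$, the variable $Z_n$ is geometric on $\{1,2,\ldots\}$ with mean $e^{S_n}/H_n=e^{R_n}$. It therefore takes each value with probability at most $e^{-R_n}$, and
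\[
\PP(1\leq Z_n\leq e^x)\leq\EE\big[H_n\min(1,e^{x-R_n})\big]=\int_0^\infty e^{-u}\,\EE[H_n;\,R_n\leq x+u]\,du.
\]
Lemma~\ref{L2} and the inequality $1+x+u\leq(1+x)(1+u)$ give \eqref{small} again.

Put $V:=(1+Y_n)/c_n$ and $v_0:=\varepsilon+1/c_n$. By \eqref{small}, $\PP(V\leq v\,|\,\tau>n)\leq Cv^{\gamma}$ for all $v>0$. On $\{0\leq Y_n\leq\varepsilon c_n\}$ we have $V\leq v_0$ and, by \eqref{psi}, (a) and Potter's bounds, $\psi(Y_n)\leq CV^{-\alpha-\sigma}/n$. It remains to note that
\[
\EE[V^{-\alpha-\sigma};\,V\leq v_0\,|\,\tau>n]\leq C\sum_{i\geq0}(2^{-i}v_0)^{\gamma-\alpha-\sigma}\leq Cv_0^{\sigma}.\qedhere
\]
\end{proof}

Taking $\varepsilon=1$ and using $\psi(c_n)\leq C/n$, we obtain in particular
\begin{equation}\label{rough}
p_n\leq CQ_n/n.
\end{equation}
We can now verify the Tauberian condition.

\begin{lemma}\label{L4}
If $n\to\infty$, $k\geq0$ and $k/n\to0$, then $p_{n+k}\geq p_n-o(Q_n/n)$.
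\end{lemma}

\begin{proof}
Fix $\varepsilon\in(0,1/2)$ and let $G:=\{\tau>n+k,\ Y_{n+k}\leq Y_n+\varepsilon^2c_n\}$. Then
\begin{equation}\label{good}
\PP(G\,|\,\tau>n)\to1.
\end{equation}
Indeed, $Q_{n+k}/Q_n\to1$. The increment $\Delta:=S_{n+k}-S_n$ is independent of $\{\tau>n\}$, and $\Delta/c_n\to0$ in probability because $c_k/c_n\to0$. In case (i) this proves \eqref{good}, as $Y_{n+k}-Y_n=\Delta$. In case (ii), given the environment and $Z_n>0$, the ratio $Z_{n+k}/(Z_ne^{\Delta})$ has mean one. So $Y_{n+k}-Y_n-\Delta$ exceeds $\varepsilon^2c_n/2$ with conditional probability at most $e^{-\varepsilon^2c_n/2}$, and \eqref{good} follows.

On $G\cap\{Y_n>\varepsilon c_n\}$ we have $Y_{n+k}\leq(1+\varepsilon)Y_n$. Since $(1+\varepsilon)^{-\alpha}>1-2\varepsilon$, the monotonicity and regular variation of $\psi$ imply that $\psi(Y_{n+k})\geq(1-2\varepsilon)\psi(Y_n)$ on this event for large $n$. By \eqref{hazard},
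\begin{align*}
\frac{p_{n+k}}{1-2\varepsilon}&\geq\EE[\psi(Y_n);\,G,\,Y_n>\varepsilon c_n]\\
&\geq p_n-\EE[\psi(Y_n);\,\tau>n,\,Y_n\leq\varepsilon c_n]-\psi(\varepsilon c_n)\,\PP(\tau>n,\,G^c).
\end{align*}
The last term is $o(Q_n/n)$ by \eqref{good}, since $\psi(\varepsilon c_n)=O(1/n)$. Lemma~\ref{L3} and \eqref{rough} now give
\[
p_n-p_{n+k}\leq\big(C\varepsilon+C\varepsilon^{\sigma}+o(1)\big)Q_n/n,
\]
where $C$ does not depend on $\varepsilon$. Let $\varepsilon\downarrow0$.
\end{proof}

To prove \eqref{goal}, fix $\eta>0$ and put $k:=[hn]$. By Lemma~\ref{L4}, for every sufficiently small $h>0$ and all large $n$,
\[
p_i-\eta\frac{Q_n}n\leq p_n\leq p_j+\eta\frac{Q_n}n\qquad\text{whenever }n-k\leq i<n\leq j<n+k.
\]
Averaging over $i$ and over $j$ gives
\[
\frac{Q_{n-k}-Q_n}{k}-\eta\frac{Q_n}n\leq p_n\leq\frac{Q_n-Q_{n+k}}{k}+\eta\frac{Q_n}n.
\]
Hence, by the regular variation of $Q_n$, all limit points of $np_n/Q_n$ lie between
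\[
\frac{(1-h)^{\rho-1}-1}{h}-\eta\qquad\text{and}\qquad\frac{1-(1+h)^{\rho-1}}{h}+\eta.
\]
Letting $h\downarrow0$ and then $\eta\downarrow0$, we get \eqref{goal}. Theorem~\ref{T1} is proved.\qed

\section{Proof of Theorem \ref{T2}}

Here we follow \cite[Section 4]{VW10}, except that the value of $\EE\Lambda_1^{-\alpha}$ is now obtained from \eqref{goal}. We keep the notation of case (ii), with $\psi(y):=\EE\big[f_0(0)^{e^y}\big]$.

Relation \eqref{psi} remains true under \eqref{moment}. Indeed, the first and second moment inequalities give
\[
1-e^{X_1}\leq f_0(0)\leq1-\big(be^{-X_1}+\zeta(b)\big)^{-1}.
\]
Thus $f_0(0)^{e^y}\geq1-e^{-\sqrt y}$ if $X_1<-y-\sqrt y$. Also $f_0(0)^{e^y}\leq\exp\{-e^{\sqrt y}/(b+1)\}$ if $X_1\geq-y+\sqrt y$ and $\zeta(b)\leq e^{y-\sqrt y}$. The last condition fails with probability $O(y^{-\alpha-\delta})$, and \eqref{psi} follows. Consequently $n\psi(uc_n)\to\kappa u^{-\alpha}$ uniformly in $u\geq x$, for every $x>0$.

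Let $Z^{(n)}:=(c_n^{-1}\log Z_{[nt]},\,0\leq t\leq1)$. Under Condition $A$ and \eqref{moment}, the law of $Z^{(n)}$ given $T>n$ converges weakly to that of $\Lambda$ \cite[Corollary 1.6]{AGKV05}, and $\Lambda_1$ has a density \cite[Theorem 1]{VW09}. So, for $x>0$ and any bounded continuous $\phi$ on $D[0,1]$,
\begin{align}
\frac n{Q_n}\EE\big[\phi(Z^{(n)});\,Y_n>xc_n,\,T=n+1\big]
&=\EE\big[\phi(Z^{(n)})\,n\psi(Y_n);\,Y_n>xc_n\,\big|\,T>n\big]\notag\\
&\to\kappa\,\EE\big[\phi(\Lambda)\Lambda_1^{-\alpha};\,\Lambda_1>x\big].\label{limit}
\end{align}

In the geometric case Lemma~\ref{L3} allows us to let $x\downarrow0$. Taking $\phi=1$ and using \eqref{goal}, we find that $\kappa\,\EE\Lambda_1^{-\alpha}=1-\rho$. For general $\phi$ we then get
\[
\EE[\phi(Z^{(n)})\,|\,T=n+1]\to\EE\phi(\tilde\Lambda).
\]
As $c_{n+1}\sim c_n$, this is the second assertion of the theorem.

The identity $\kappa\,\EE\Lambda_1^{-\alpha}=1-\rho$ involves only the law of $X$, and every such law occurs in \eqref{geom}. It therefore holds for general offspring laws too, and for $\phi=1$ the limit in \eqref{limit} equals $(1-\rho)\PP(\tilde\Lambda_1>x)$. Finally, $(1-\rho)Q_n/n\sim\theta\,\PP(T^-=n+1)$ by \eqref{tails} and case (i) of \eqref{goal}. This proves \eqref{large}.\qed

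\begin{thebibliography}{99}

\bibitem{AGKV05} V.~I. Afanasyev, J. Geiger, G. Kersting and V.~A. Vatutin, Criticality for branching processes in random environment, \emph{Ann. Probab.} \textbf{33} (2005), 645--673.

\bibitem{AS10} E. A\"{\i}d\'ekon and Z. Shi, Weak convergence for the minimal position in a branching random walk: a simple proof, \emph{Period. Math. Hungar.} \textbf{61} (2010), 43--54.

\bibitem{BGT} N.~H. Bingham, C.~M. Goldie and J.~L. Teugels, \emph{Regular Variation}, Cambridge University Press, 1987.

\bibitem{BDKV10} C. B\"oinghoff, E.~E. Dyakonova, G. Kersting and V.~A. Vatutin, Branching processes in random environment which extinct at a given moment, \emph{Markov Process. Related Fields} \textbf{16} (2010), 329--350.

\bibitem{Don12} R.~A. Doney, Local behaviour of first passage probabilities, \emph{Probab. Theory Related Fields} \textbf{152} (2012), 559--588.

\bibitem{EPW67} J.~D. Esary, F. Proschan and D.~W. Walkup, Association of random variables, with applications, \emph{Ann. Math. Statist.} \textbf{38} (1967), 1466--1474.

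\bibitem{Fel} W. Feller, \emph{An Introduction to Probability Theory and Its Applications}, Vol.~II, 2nd ed., Wiley, 1971.

\bibitem{VD97} V.~A. Vatutin and E.~E. Dyakonova, Critical branching processes in random environment: the probability of extinction at a given moment, \emph{Discrete Math. Appl.} \textbf{7} (1997), 469--496.

\bibitem{VD22} V.~A. Vatutin and E.~E. Dyakonova, Critical branching processes evolving in an unfavorable random environment, arXiv:2209.13611.

\bibitem{VW09} V.~A. Vatutin and V. Wachtel, Local probabilities for random walks conditioned to stay positive, \emph{Probab. Theory Related Fields} \textbf{143} (2009), 177--217. Numbering as in arXiv:0711.1302.

\bibitem{VW10} V.~A. Vatutin and V. Wachtel, Sudden extinction of a critical branching process in a random environment, \emph{Theory Probab. Appl.} \textbf{54} (2010), 466--484. Numbering as in arXiv:0809.0986.

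\bibitem{Zol57} V.~M. Zolotarev, Mellin--Stieltjes transforms in probability theory, \emph{Theory Probab. Appl.} \textbf{2} (1957), 433--460.

\end{thebibliography}
\end{document}
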